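\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}

\title{Cosmic No-Hair and Nonlinear Stability for Dark Energy\\ from the K\'arolyh\'azy Uncertainty Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The K\'arolyh\'azy time uncertainty $\delta t$ suggests a dark energy density $\delta t^{-4}$, evaluated at the age or the conformal age of the universe. Both models are known to approach $w_q=-1$ in a flat, homogeneous and isotropic universe, but they belong to a family later reported to be unstable. We study an arbitrary decreasing density law without any spacetime symmetry, treating the dark energy as a perfect fluid at rest on the slices of equal age. On closed spaces that admit no positive scalar curvature, a future-global solution of the age model mimics a cosmological constant if and only if $d(\delta t)^2/dt\to0$. The inhomogeneities may be arbitrarily large. We find a sharp criterion for the conformal age model as well. We then prove that the flat dust solutions of both models are nonlinearly stable to the future.
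\end{abstract}

\section{Introduction}

One approach to the dark energy problem ties the vacuum density to the limited accuracy of spacetime measurements. According to the K\'arolyh\'azy relation \cite{Kar}, a duration $t$ has an uncertainty $\delta t\sim t_p^{2/3}t^{1/3}$, where $t_p$ is the reduced Planck time. We use units with $c=\hbar=8\pi G=1$. Assigning the energy $t^{-1}$ to a cell $\delta t^3$ \cite{Maz} leads to agegraphic dark energy (ADE), $\rho_q=3n^2/T^2$ \cite{ADE}, and to new agegraphic dark energy (NADE), $\rho_q=3n^2/\eta^2$ \cite{NADE}. Here $T$ is the age of the universe, $\eta$ is its conformal age and $n$ is a constant. Sun, Yang, Yue and Song \cite{Sun} assigned the energy $\delta t^{-1}$ to the cell. This gives $\rho_q\sim\delta t^{-4}$ and the two models
\begin{equation}\label{models}
\rho_q=\frac{3n^{2/3}}{T^{4/3}},\qquad \rho_q=\frac{3n^{2/3}}{\eta^{4/3}} .
\end{equation}
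For a flat Friedmann-Robertson-Walker (FRW) universe with dust, they found by approximate arguments and numerical examples that both models mimic a cosmological constant at late times.

General powers $T^{-s}$ and $\eta^{-s}$ were studied later, again in flat FRW, as Tsallis agegraphic dark energy \cite{TADE}. However, the noninteracting models of this family were judged classically unstable, because $v_s^2=\dot p_q/\dot\rho_q$ is negative \cite{Kim,TADE}. A full stability analysis was left open in \cite{TADE}. It is therefore unclear whether the conclusion of \cite{Sun} survives even a small inhomogeneity.

Much more is known for a true cosmological constant $\Lambda$. There is Wald's no-hair theorem for homogeneous universes \cite{Wald}, a monotone quantity for inhomogeneous vacuum universes \cite{MM}, and the nonlinear stability of FRW solutions with dust \cite{HS,Fr17}. These results do not cover Eq.(\ref{models}). In the first model $\rho_q$ even tends to zero, so there is no limiting de Sitter space.

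In this paper we prove no-hair and stability results for a density that depends on the age. Our description of inhomogeneous dark energy is close to the cuscuton \cite{Cusc} and to the VCDM theory \cite{VCDM}. That $v_s^2$ need not govern linear perturbations is known in VCDM \cite{DeF} and for holographic dark energy \cite{LLW}. To our knowledge, the sharp criteria and the nonlinear stability theorem below are new.

In Sec.\ref{SecAge} we derive the field equations without symmetry and determine which functions of the age mimic a cosmological constant. Sec.\ref{SecConf} treats the conformal age. In Sec.\ref{SecStab} we prove nonlinear stability for both models. A summary closes the paper.

\section{Model Characterized by Age of the Universe}
\label{SecAge}

Consider a smooth metric $-N^2dt^2+g_{ij}dx^idx^j$ on $[t_0,t_1)\times\Sigma$, where $\Sigma$ is a closed connected three-manifold and $N>0$. We call a solution \emph{global} if $t_1=\infty$. Write
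\[
\dot g_{ij}=2N(Hg_{ij}+\sigma_{ij}),\qquad g^{ij}\sigma_{ij}=0 .
\]
Let $\rho_m$ and $S$ be the energy density of matter and the trace of its stress, as measured by observers normal to the slices. Let $\langle\cdot\rangle$ denote the volume average over a slice. We take $t$ to be the mean proper time, and define
\[
\langle N\rangle=1,\qquad T=t,\qquad a=(\mathrm{Vol}/\mathrm{Vol}_0)^{1/3},\qquad d\eta=dt/a .
\]
A subscript $0$ refers to the initial slice. The values $T_0,\eta_0>0$ are arbitrary. We impose the Einstein equations and three assumptions.
\begin{itemize}
\item[(A1)] The dark energy is a separately conserved perfect fluid at rest on the slices. Its density is $\rho_q=3h^2$, where $h>0$ is a smooth function of $T$, or of $\eta$, with negative derivative. Initially $H>0$.
\item[(A2)] The matter obeys $\rho_m\ge0$ and $\rho_m+S\ge0$.
\item[(A3)] $\Sigma$ admits no metric of positive scalar curvature.
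\end{itemize}
Assumption (A1) is our extension of the models beyond FRW, and it reduces to the usual definition in FRW. Any mixture of dust and radiation satisfies (A2). The torus and all closed hyperbolic manifolds satisfy (A3) \cite{SY}.

The energy and momentum conservation laws of the dark energy read
\begin{equation}\label{cons}
\dot\rho_q+3HN(\rho_q+p_q)=0,\qquad \nabla_i[N(\rho_q+p_q)]=0 .
\end{equation}
Since $\dot\rho_q\ne0$, the function $H$ never vanishes and is constant on each slice. So the slices have constant mean curvature, as for the cuscuton \cite{Cusc}. Put
\[
\Omega_q=\frac{h^2}{H^2},\qquad X=3H^2-\rho_q,\qquad W=X+|\sigma|^2+\tfrac12(\rho_m+S).
\]
The equation of state parameter $w_q=p_q/\rho_q$ varies in space. Let $\bar w_q=\langle Nw_q\rangle$ be its average weighted by four-volume. Then Eq.(\ref{cons}) gives
\begin{equation}\label{w}
1+w_q=\frac{1+\bar w_q}{N}>0,\qquad 1+\bar w_q=\frac23\sqrt{\Omega_q}\,\frac{d}{dt}\frac1h .
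\end{equation}
We say that a global solution \emph{mimics a cosmological constant} if $\Omega_q\to1$ and $\bar w_q\to-1$. Since $1+w_q>0$, the second limit involves no cancellation between regions.

The Hamiltonian constraint is
\begin{equation}\label{ham}
2X=|\sigma|^2+2\rho_m-R(g).
\end{equation}
By (A3), every slice has a point where $R(g)\le0$. As $X$ is constant on the slice, $X\ge0$, that is, $H\ge h$. The Raychaudhuri equation is
\[
3\dot H=\Delta N-N\big[3H^2+|\sigma|^2+\tfrac12(\rho_m+S+\rho_q+3p_q)\big].
\]
From Eq.(\ref{cons}), $\frac12N(\rho_q+3p_q)=-N\rho_q-\dot\rho_q/(2H)$. Therefore
\begin{equation}\label{lapse}
\frac{\dot X}{2H}=\Delta N-NW .
\end{equation}
The derivative $\dot\rho_q$ has been absorbed completely into $\dot X$. Averaging over the slice and using $\dot a=Ha$, we obtain
\begin{equation}\label{mono}
\frac{d}{dt}(a^2X)=-Ha^2\big\langle N(2|\sigma|^2+\rho_m+S)\big\rangle\le0 .
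\end{equation}
In vacuum with constant $\rho_q$, the quantity $(a^2X)^{3/2}$ is proportional to the reduced Hamiltonian of \cite{FM,MM}. Eq.(\ref{mono}) shows that it stays monotone however the dark energy decays. In both models it follows that
\begin{equation}\label{basic}
0\le a^2X\le X_0,\qquad h\le H\le H_0,\qquad 0\le\frac{1-\Omega_q}{\Omega_q}\le\frac{X_0}{3h^2a^2}.
\end{equation}

Now let $h=h(T)$. The following three functions depend only on the density law and on $T_0$:
\[
\alpha=\frac{d}{dT}\frac1h,\qquad b=\exp\int_{T_0}^Th\,dT',\qquad U=h^2b^2\Big(1+\int_{T_0}^T\frac{dT'}{hb^2}\Big).
\]

\begin{theorem}\label{ThAge}
Assume (A1)--(A3) with $h=h(T)$.
\begin{itemize}
\item[(i)] Every solution satisfies $0\le(1-\Omega_q)/\Omega_q\le X_0/(3h^2b^2)$ as long as it exists.
\item[(ii)] If $\alpha\to0$ as $T\to\infty$, every global solution mimics a cosmological constant. Otherwise none does.
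\item[(iii)] The limit $\Omega_q\to1$ holds for all global solutions if and only if $U\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $H\ge h$, we have $a\ge b$. Insert this into Eq.(\ref{basic}).

(ii) If $\alpha\to0$, then $1/h=o(T)$ and $\int^\infty h\,dT=\infty$. Since $d\ln(hb)/dT=h(1-\alpha)$, we get $hb\to\infty$. So $\Omega_q\to1$ by (i), and $1+\bar w_q=\frac23\alpha\sqrt{\Omega_q}\to0$. Conversely, by the last formula the two limits together force $\alpha\to0$.

(iii) If $X$ vanishes at some time, then $\Omega_q=1$ from that time on. Otherwise let $z=\rho_q/X=\Omega_q/(1-\Omega_q)$, so that $H=h\sqrt{1+1/z}$. Eq.(\ref{mono}) gives $\dot X\le-2HX$. Hence
\begin{equation}\label{z}
\dot z\ge h[2(1-\alpha)z+F(z)],\qquad F(z)=2\big(\sqrt{z^2+z}-z\big).
\end{equation}
The function $F$ increases from $0$ to $1$, and $F(z)>z$ for $0<z<4/5$. Direct differentiation gives $\dot U=h[2(1-\alpha)U+1]$. So the ratio $y=z/U$ obeys
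\[
\dot y\ge\frac hU\,[F(yU)-y].
\]
Suppose that $U\to\infty$. Once $U\ge1$, the right side is positive whenever $y<4/5$. Thus $y$ stays above a positive constant, and $z\to\infty$.

For the converse, take a hyperbolic FRW universe without matter. It obeys $\dot a^2=h^2a^2+X_0/3$, is global, and gives equality in Eq.(\ref{z}). Since $F<1$, it has $y\le\max(1,y_0)$. So $z\to\infty$ requires $U\to\infty$.
\end{proof}

When $\alpha\to0$, shear and matter also become negligible in the mean. Indeed, Eq.(\ref{mono}) gives
\[
\int_t^\infty\frac{\langle N(2|\sigma|^2+\rho_m+S)\rangle}{H^2}\,d\ln a\le X_0\sup_{T\ge t}\frac1{h^2b^2}\longrightarrow0 .
\]
Parts (i) and (iii) remain true if the age is measured by any one normal observer instead of the mean. In that case $\max N\ge1$, and Eq.(\ref{lapse}) at the maximum of $N$ again yields $\dot X\le-2HX$.

For $\rho_q\propto\delta t^{-4}$ we have $1/h\propto\delta t^2$, and the condition in (ii) becomes
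\begin{equation}\label{crit}
\frac{d(\delta t)^2}{dt}\to0 .
\end{equation}
Thus the uncertainty must accumulate more slowly than in a random walk. The K\'arolyh\'azy relation has this property. For the first model of Eq.(\ref{models}), $h=n^{1/3}T^{-2/3}$, and every solution obeys
\begin{align}
\frac{1-\Omega_q}{\Omega_q}&\le\frac{1-\Omega_{q0}}{\Omega_{q0}}\Big(\frac T{T_0}\Big)^{4/3}\exp\big[-6n^{1/3}(T^{1/3}-T_0^{1/3})\big],\\
0<1+\bar w_q&\le\frac4{9(nT)^{1/3}} .
\end{align}
The last expression is the late-time FRW approximation found in \cite{Sun}. Here it is an upper bound, valid at all times and for inhomogeneities of any size.

A general power $\rho_q\propto T^{-s}$ with $s>0$ mimics a cosmological constant exactly when $s<2$. For ADE we have $T\dot U=2(n-1)U+n$, so domination is guaranteed exactly when $n\ge1$. For $s>2$, $b$ is bounded and $U\to0$.

\section{Model Characterized by Conformal Age of the Universe}
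\label{SecConf}

Next let $h=h(\eta)$. Eqs.(\ref{cons})--(\ref{basic}) still hold. The new feature is that $\eta$ may converge, and this is decided by the number
\[
J=\int_{\eta_0}^\infty h\,d\eta\in(0,\infty].
\]

\begin{theorem}\label{ThConf}
Assume (A1)--(A3) with $h=h(\eta)$. The density $\rho_q$ has a positive limit in all global solutions if and only if $J>1$. In that case define $\eta_*$ by $\int_{\eta_0}^{\eta_*}h\,d\eta=1$, and put $h_*=h(\eta_*)$. Then every solution satisfies $\eta<\eta_*$, $a\ge\exp[h_*(t-t_0)]$ and
\begin{equation}\label{confbound}
0\le\frac{1-\Omega_q}{\Omega_q}\le\frac{X_0}{3h_*^2a^2},\qquad
0<1+\bar w_q\le\frac2{3a}\max_{[\eta_0,\eta_*]}\frac{d}{d\eta}\frac1h .
\end{equation}
Every global solution mimics a cosmological constant, and $\lim\rho_q\ge3h_*^2$. This lower bound is attained.
\end{theorem}

\begin{proof}
We have $-d(1/a)/d\eta=H\ge h$, and hence
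\begin{equation}\label{etabound}
\int_{\eta_0}^\eta h\,d\eta'\le1-\frac1a<1 .
\end{equation}
If $J>1$, this gives $\eta<\eta_*$ and $H\ge h>h_*$. The bounds then follow from Eqs.(\ref{basic}) and (\ref{w}), and $\rho_q$ converges because it decreases.

The flat FRW solution without matter is global and has $H=h$. For it the first inequality in Eq.(\ref{etabound}) is an equality. If $J>1$, then $a\to\infty$ and $\eta\to\eta_*$, so the lower bound is attained. If $J\le1$, then $a$ is finite at every finite $\eta$. Thus $\eta\to\infty$ as $t\to\infty$, and $h\to0$.
\end{proof}

All powers $\eta^{-s}$ with $0<s\le2$, including NADE, have $J=\infty$. For the second model of Eq.(\ref{models}), $3n^{1/3}(\eta_*^{1/3}-\eta_0^{1/3})=1$. So the optimal bound is
\begin{equation}\label{floor}
\lim_{t\to\infty}\frac{\rho_q}{\rho_{q0}}\ge\Big[1+\frac1{3(n\eta_0)^{1/3}}\Big]^{-4}.
\end{equation}

The examples of \cite{Sun} have $n/H_0=20$ and $\Omega_{q0}=0.728$. This fixes $H_0\eta_0=(n/H_0)^{1/2}\Omega_{q0}^{-3/4}\approx5.67$, and the same value of $H_0T_0$ in the age model. By Eq.(\ref{floor}), more than $76\%$ of the present dark energy density then survives forever in the conformal age model.

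These examples contain an additive constant in the clock. Indeed, with $\Omega_{m0}=0.272$ the inequality $H\ge H_0\sqrt{\Omega_{m0}}\,a^{-3/2}$ limits the time since the big bang to $1.28/H_0$, and the conformal time to $3.84/H_0$. Such a constant is familiar from ADE \cite{offset}. Since $T_0$ and $\eta_0$ are arbitrary, our theorems apply with or without it.

\section{Nonlinear Stability of the Two Models}
\label{SecStab}

The late-time statements above concern global solutions. We now show that all data near a flat FRW universe with dust have one. Define
\[
L=\int_{T_0}^\infty\frac{dT}{b}\quad\text{if }h=h(T),\qquad
L=\eta_*-\eta_0\quad\text{if }h=h(\eta)\text{ and }J>1 .
\]
In both cases $\eta-\eta_0\le L$. In the first case $d(hb)^{-1}/dT=(\alpha-1)/b$, so $L$ is finite whenever $\limsup\alpha<1$. Thus $L<\infty$ for both models (\ref{models}), for all powers with $0<s<2$, for NADE, and for ADE with $n>1$. The role of finite conformal time in stabilizing fluids on a prescribed background was identified in \cite{Speck}.

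Let $V$ be the three-velocity of the dust relative to the normal observers.

\begin{theorem}\label{ThStab}
Assume (A1) and $L<\infty$, and let the matter be dust. Fix a flat metric $\bar\gamma$ on the three-torus and a density $\bar r>0$. There are $\varepsilon_0,C>0$ with the following property. Take smooth initial data with constant $H_0>0$ that satisfy the constraints and
\[
\|g-\bar\gamma\|_{H^5}+\|\sigma\|_{H^4}+\|V\|_{H^4}+\|\rho_m-\bar r\|_{H^3}\le\varepsilon\le\varepsilon_0 .
\]
Then a smooth global solution with these data exists, and it is future causally geodesically complete. Every smooth solution with these data obeys, at all points,
\begin{equation}\label{stab}
|N-1|+|a^{-2}g-\bar\gamma|_{\bar\gamma}+|a^3\rho_m-\bar r|+|V|_g+a|\sigma|_g+a^2|\Ric(g)|_g\le C\varepsilon .
\end{equation}
If $\alpha\to0$ in the age model, or $J>1$ in the conformal age model, then $1+w_q$, $\rho_m/H^2$, $|\sigma|/H$ and $|\Ric(g)|/H^2$ tend to zero uniformly in space.
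\end{theorem}

Such data need no symmetry. One may choose any $g$ smoothly close to $\bar\gamma$ and any smoothly small trace-free $\sigma$, put $X_0=\bar r$, and read off $\rho_m$ and $V$ from the constraints.

\begin{proof}
\emph{Step 1. Rescaled equations.} Put
\begin{gather*}
g=a^2\gamma,\qquad \sigma^i{}_j=A^i{}_j/a,\qquad V^i=v^i/a,\qquad r=a^3\rho_m,\qquad u=r-\bar r,\\
\mu=r/a,\qquad \hat\mu=u/a,\qquad \nu=N-1,\qquad \xi=a^2X,\qquad \cH=aH .
\end{gather*}
A prime now means $\partial/\partial\eta$. In Steps 1--4 all spatial operations refer to $\gamma$. Let $G=\Ric-\frac12R\gamma$, let $I$ be the identity, and let
\[
Y=\tfrac12(1+|v|^2)I-v\otimes v .
\]
The constraints and Eq.(\ref{lapse}) become
\begin{gather}
R=|A|^2+2\mu-2\xi,\qquad \dv A=-\mu v,\label{con}\\
\Delta\nu=N\big[\xi+|A|^2+\tfrac12\mu(1+|v|^2)\big]-c,\qquad\langle\nu\rangle=0,\label{nu}
\end{gather}
where $c$ is constant on each slice. With mixed indices, the trace-free Einstein equation is
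\begin{equation}\label{ATF}
A'=-\cH(2+3\nu)A+\big[\nabla^2\nu-N(G-\mu\,v\otimes v)\big]^{\rm TF}.
\end{equation}
We evaluate the subtracted trace by Eqs.(\ref{con}) and (\ref{nu}). Adding the geodesic and energy equations of the dust, we get
\begin{align}
\gamma'&=2\cH\nu\gamma+2NA,\label{gam}\\
A'&=-\cH(2+3\nu)A+\nabla^2\nu-N\big(G+\mu Y+\tfrac12|A|^2I\big)+\tfrac c3I,\label{A}\\
v'+N\nabla_vv&=-\cH(1+2\nu-N|v|^2)v-\nabla\nu+(\nabla_v\nu)v-2NAv+NA(v,v)v,\label{v}\\
u'+N\nabla_vu&=-r\big[N\dv v+2\nabla_v\nu+3\cH\nu+N\cH|v|^2+NA(v,v)\big].\label{u}
\end{align}
The dark energy enters only through $\cH$. In the estimates we use only
\begin{equation}\label{facts}
0<\cH/a\le H_0,\qquad 0\le\xi\le X_0,\qquad a\ge1,\qquad \eta-\eta_0\le L .
\end{equation}
Here $X_0=\bar r+O(\varepsilon)$. We never differentiate $\cH$.

\emph{Step 2. Norms and the lapse.} Let $\|\cdot\|_k$ be the Sobolev norm of $\gamma$ with $k$ derivatives. Take $k=3$ and set
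\[
\cD=\|A\|_{k+1}^2+\|v\|_{k+1}^2,\qquad \cN=\cD+\|G\|_k^2+\|u\|_k^2,\qquad \cR=\sqrt{\cN}+\cH\cD .
\]
Initially $\cN\le C\varepsilon^2$. We work on an interval on which
\begin{equation}\label{boot}
\cN\le\varepsilon,\qquad \tfrac12\bar\gamma\le\gamma\le2\bar\gamma .
\end{equation}
The second condition bounds the Sobolev and Poincar\'e constants. The first bounds the curvature in $\|\cdot\|_k$, since $G$ determines it in three dimensions. So the usual product and elliptic estimates hold with constants independent of time.

Eq.(\ref{nu}) can be written as
\[
\Big(-\Delta+\xi+\frac{\bar r}{2a}\Big)\nu=\langle Nf\rangle-Nf,\qquad f=|A|^2+\tfrac12\mu|v|^2+\tfrac12\hat\mu .
\]
The potential on the left is bounded and nonnegative, and $\langle\nu\rangle=0$. Hence $\|\nu\|_{k+2}\le C(1+\|\nu\|_k)\|f\|_k$. For small $\varepsilon$ this gives $\|\nu\|_{k+2}\le C(\cD+\sqrt{\cN}/a)$. Since $\cH/a$ is bounded,
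\begin{equation}\label{nuest}
\|\nu\|_{k+2}\le C\sqrt{\cN},\qquad \cH\|\nu\|_{k+2}+\|\gamma'\|_{k+1}\le C\cR .
\end{equation}

We write $M_1\simeq M_2$ if $\|M_1-M_2\|_k\le C\cR$. Eqs.(\ref{ATF}), (\ref{u}) and (\ref{v}) give
\begin{equation}\label{easy}
A'+2\cH A\simeq0,\qquad u'+N\nabla_vu\simeq0,\qquad \|v'+N\nabla_vv+\cH v\|_{k+1}\le C\cR .
\end{equation}

\emph{Step 3. The curvature equations.} For a two-tensor $M$ define, in an orthonormal frame,
\[
(\curl M)_{ij}=\epsilon_{ipq}\nabla_pM_{qj},\qquad (\dv M)_j=\nabla_iM_{ij}.
\]
Let $P=\curl A$ and $\omega_{ij}=\epsilon_{ijp}v_p$. Since $A$ is symmetric and trace-free, $\epsilon_{pij}P_{ij}=(\dv A)_p$. So Eq.(\ref{con}) gives $P^{\mathsf T}=P+\mu\omega$. The variation of the Einstein tensor is
\[
G'=\tfrac12\curl\big((\curl\gamma')^{\mathsf T}\big)+G*\gamma',
\]
where $*$ denotes a sum of contractions. We also have $\curl\nabla^2\nu=G*\nabla\nu$, $\dv P=G*A$ and $[\partial_\eta,\nabla]M=\nabla\gamma'*M$. Insert Eq.(\ref{gam}) into $G'$, take the curl of Eq.(\ref{A}), and use Eq.(\ref{nuest}). The result is
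\begin{equation}\label{GP}
\begin{aligned}
G'&\simeq N\curl(P+\hat\mu\omega),&\qquad \dv G&=0,\\
P'&\simeq-2\cH P-N\curl(G+\hat\mu Y),&\qquad \dv P&\simeq0 .
\end{aligned}
\end{equation}
The uniform part $\bar r/a$ of $\mu$ has been dropped, because it multiplies only terms containing $\nabla v$ or $\nabla\nu$.

The terms with $\nabla\hat\mu$ in Eq.(\ref{GP}) have one derivative more than $\cN$ controls. This is the known loss of a derivative for dust \cite{HS}. Guided by Friedrich's use of the Bianchi equations in the rest frame of a fluid \cite{Fr98}, we remove it with the variables
\begin{equation}\label{EB}
E=G+P\omega+\phi I,\qquad B=P-G\omega,\qquad \phi=\tfrac12\hat\mu(1-|v|^2),
\end{equation}
where the products are matrix products. We need the identities
\[
Y+\omega^2=\tfrac12(1-|v|^2)I,\qquad \omega-Y\omega=\tfrac12(1-|v|^2)\omega,\qquad \curl(\phi\omega)\simeq(\nabla_v\phi)I-v\otimes\nabla\phi .
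\]
They follow from $\omega^2=v\otimes v-|v|^2I$, from $v_i\omega_{ij}=0$, and from $\epsilon_{ipq}\epsilon_{qjl}=\delta_{ij}\delta_{pl}-\delta_{il}\delta_{pj}$, respectively.

Eq.(\ref{easy}) and $\cH\hat\mu=Hu$ give $\omega'\simeq-\cH\omega$ and $\phi'\simeq-N\nabla_v\phi$. Moreover $\cH P\omega\simeq0$, and terms in which a spatial derivative falls on $\omega$ are $\simeq0$. Thus
\begin{align*}
E'&\simeq N\curl(P+\hat\mu\omega-G\omega-\hat\mu Y\omega)-N(\nabla_v\phi)I
\simeq N\curl B-Nv\otimes\nabla\phi,\\
B'&\simeq-2\cH P+\cH G\omega-N\curl(G+\hat\mu Y+P\omega+\hat\mu\omega^2)
=-2\cH B-\cH G\omega-N\curl E .
\end{align*}
Finally, $\dv E\simeq\nabla\phi$ and $\dv B\simeq0$. So the density gradient can be eliminated:
\begin{equation}\label{Max}
\begin{aligned}
E'+Nv\otimes\dv E&\simeq N\curl B,\\
B'+Nv\otimes\dv B&\simeq-N\curl E-2\cH B-\cH G\omega .
\end{aligned}
\end{equation}
For each value of the second index, the principal part is Maxwell's system with charges moving at velocity $v$.

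\emph{Step 4. The energy estimate.} Let
\[
Q(E,B)=\tfrac12(|E|^2+|B|^2)-v\cdot(E\times B).
\]
Vector operations act on the first index of $E$ and $B$, and all other indices are contracted between the two factors. The form $Q$ is positive definite for $|v|<1$. We use $(\curl M)\times M=(M\cdot\nabla)M-\frac12\nabla|M|^2$ and $v\cdot(v\times M)=0$. Up to terms in which the derivative falls on $v$, the derivative terms of Eq.(\ref{Max}) then contribute to $Q'$ the expression
\[
-N\dv\Big[E\times B+(v\cdot E)E+(v\cdot B)B-\tfrac12(|E|^2+|B|^2)v\Big].
\]
Its integral is $O(\cN)$ after an integration by parts.

The same computation applies to $\nabla^lE$ and $\nabla^lB$ for $l\le k$, with the new indices treated as spectators. The commutators of $\nabla^l$ with the operators in Eq.(\ref{Max}) contain at most $k$ derivatives of each of $E$, $B$, $v$, $\nu$, $\gamma'$ and $G$. Their $L^2$ norms are at most $C\cR$.

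The term $-2\cH B$ produces the damping $-2\cH\|B\|_k^2$. The other terms with an explicit $\cH$ come from $\cH G\omega$, from $v'\simeq-\cH v$, and from the cross term of $Q$. Each contains two factors from $\{B,v\}$ and at least one from $\{E,G\}$. Since $\|B\|_k\le C\sqrt{\cD}$, their integrals are bounded by $C\cH\cD\sqrt{\cN}$.

Define
\[
\cE=\sum_{l\le k}\int Q(\nabla^lE,\nabla^lB)+\tfrac12\big(\|A\|_k^2+\|v\|_{k+1}^2+\|u\|_k^2\big).
\]
Adding the standard transport estimates for Eq.(\ref{easy}), we obtain
\begin{equation}\label{en}
\cE'+\cH\big(2\|B\|_k^2+2\|A\|_k^2+\|v\|_{k+1}^2\big)\le C\sqrt{\cN}\,\cR=C\cN+C\sqrt{\cN}\,\cH\cD .
\end{equation}
The div-curl estimate and Eq.(\ref{con}) give $\|A\|_{k+1}\le C(\|P\|_k+\|\mu v\|_k+\|A\|_k)$. Since $P=B+G\omega$, the bracket in Eq.(\ref{en}) is at least $\cD/C$. Since $G=E-P\omega-\phi I$, the quantities $\cE$ and $\cN$ are equivalent. For small $\varepsilon$ the last term of Eq.(\ref{en}) is absorbed on the left, and
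\[
\cE'+C^{-1}\cH\cD\le C\cE .
\]
The conformal time interval has length at most $L$. Gronwall's inequality therefore yields
\begin{equation}\label{final}
\cN+\int\cH\cD\,d\eta\le C\varepsilon^2,\qquad \int\sup|\gamma'|\,d\eta\le C\int\cR\,d\eta\le C\varepsilon .
\end{equation}
For small $\varepsilon_0$ these bounds strictly improve both conditions (\ref{boot}). By continuity they hold as long as the solution exists. This proves Eq.(\ref{stab}).

Higher derivatives stay bounded on each bounded interval of $t$, where $\cH$ is bounded. To see this, repeat Steps 2--4 for $k\ge4$, using
\[
\|M_1M_2\|_k\le C\big(\|M_1\|_k\|M_2\|_{k-1}+\|M_1\|_{k-1}\|M_2\|_k\big).
\]
Every remainder is then at most linear in the norms of top order. Also, the map $(G,P)\mapsto(G+P\omega,P-G\omega)$ is pointwise invertible for $|v|\le\frac12$. Thus $\cN_k\le C_k(1+\cE_k)$ and $\cE_k'\le C_k(1+\cE_k)$, where $C_k$ depends on the interval and on a bound for $\cN_{k-1}$. Induction bounds every $\cN_k$. Integrating Eq.(\ref{gam}) and its derivatives then bounds all coordinate derivatives of $\gamma$.

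\emph{Step 5. Existence.} We use the local existence theorem for the Einstein equations with dust and a constant $\Lambda>0$: smooth data with positive density that satisfy the constraints have a smooth local development \cite{CBF,HS}.

Near an initial slice of constant mean curvature, this development is foliated by such slices. Indeed, describe nearby slices by their normal displacement $\psi$. The linearization of $\psi\mapsto(3H-3\langle H\rangle,\langle\psi\rangle)$ is
\[
\psi\mapsto\big((\Delta_g-W)\psi+\langle W\psi\rangle,\ \langle\psi\rangle\big).
\]
As a map into pairs of a mean-zero function and a number, it has index zero. An element of its kernel satisfies $\int(|\nabla\psi|^2+W\psi^2)=0$, and so vanishes because $W>0$. The implicit function theorem gives a family of slices of constant mean curvature. Its lapse solves $(W-\Delta_g)N=\text{const}$, so it is positive by the maximum principle once we normalize $\langle N\rangle=1$. Eqs.(\ref{ham})--(\ref{mono}) and (\ref{con})--(\ref{u}) hold in this foliation with $\rho_q=\Lambda$.

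Now divide the $t$-axis into steps of length $\tau$. On each step, freeze $\rho_q$ at the value that the density law gives at the start of the step, and solve with this value as $\Lambda$. At the end of the step keep $g$, $\sigma$, $\rho_m$, $V$ and $X$ unchanged, update $\rho_q$, and reset $H$ by $3H^2=X+\rho_q$. The constraints (\ref{con}) are preserved exactly, because they contain $H$ and $\rho_q$ only through $X$.

The resulting fields are continuous and piecewise smooth in time. They satisfy Eq.(\ref{mono}) and Eqs.(\ref{con})--(\ref{u}) with a piecewise continuous $\cH$. The frozen density is nonincreasing and at least $3h^2$. Hence $h\le H\le H_0$, and Eq.(\ref{facts}) holds. So the bounds of Step 4 apply uniformly in $\tau$. They give smooth limiting data with positive density at any finite end time. The construction can be restarted there, and hence continues for all $t$.

On bounded time intervals, all spatial derivatives of $\gamma$, $A$, $v$ and $u$ are bounded and Lipschitz in $t$, uniformly in $\tau$. So are $a$, $\eta$ and $X$. By the Arzel\`a--Ascoli theorem, they converge along a sequence $\tau\to0$. The lapse converges too, since Eq.(\ref{nu}) determines it continuously from these fields. The frozen density converges locally uniformly to $3h^2$.

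The limit satisfies the constraints, Eq.(\ref{nu}), and the integrated forms of Eqs.(\ref{mono}) and (\ref{gam})--(\ref{u}), with $3H^2=X+3h^2$. It is therefore smooth in time as well. Define $p_q$ by the first of Eqs.(\ref{cons}). Then the second holds automatically, and Eq.(\ref{lapse}) is the Raychaudhuri equation. So all the Einstein equations and (A1) are satisfied.

\emph{Step 6. Late times.} Let $p=N\,dt/d\lambda$ be the energy of a future causal geodesic with affine parameter $\lambda$. Since $H>0$, the geodesic equation gives
\[
\frac{d\ln p}{dt}\le N|\sigma|_g+|\nabla N|_g\le\frac{C\varepsilon}a .
\]
As $\int dt/a\le L$, the energy is bounded, and $\lambda=\int N\,dt/p$ diverges. This proves completeness.

Under the last hypothesis of the theorem, Theorems \ref{ThAge} and \ref{ThConf} and their proofs give $aH\to\infty$ and $\bar w_q\to-1$. The uniform limits then follow from Eqs.(\ref{stab}) and (\ref{w}).
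\end{proof}

Let us compare this with the instability reported in \cite{Kim,TADE}. The criterion $v_s^2<0$ presupposes $\delta p_q=v_s^2\,\delta\rho_q$. Under (A1), linearizing Eqs.(\ref{cons}) and (\ref{lapse}) about flat FRW with dust gives instead
\[
\delta\rho_q=0,\qquad \delta p_q=\frac{(\rho_q+p_q)\,\delta\rho_m}{2\kappa^2/a^2+3\rho_m}
\]
for a comoving wavenumber $\kappa\neq0$. The pressure perturbation is suppressed at short wavelengths, and $v_s^2$ does not appear.

\section{Summary}

We have extended the late-time result of \cite{Sun} from two density laws in flat FRW to all decreasing density laws in universes without symmetry. A global solution of the age model mimics a cosmological constant exactly when $d\rho_q^{-1/2}/dT\to0$, which is the condition (\ref{crit}) on the time uncertainty. In the conformal age model, a positive cosmological constant remains in all global solutions exactly when $J>1$, and we have found its optimal lower bound. Both K\'arolyh\'azy models meet these criteria.

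We have also proved that their flat dust solutions are nonlinearly stable to the future. The same holds for the Tsallis models with $0<s<2$, for NADE, and for ADE with $n>1$. No interaction between the dark sectors is needed. For these models, in the formulation (A1), this answers the stability question raised in \cite{TADE}.

A different extension of the same backgrounds, such as a barotropic fluid, can still be unstable. We prove global existence only for small perturbations, and we do not address uniqueness, although the estimates hold for every smooth solution. We have made no fit to observations. Since $w_q>-1$, these models cannot produce the crossing of $w_q=-1$ suggested by the DESI data \cite{DESI}.

\end{document}
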